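\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\II}{{\rm II}}
\newcommand{\hT}{\widehat T}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
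\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Isotrivial varieties of minimal rational tangents]{Isotrivial varieties of minimal rational tangents and the second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study families of minimal rational curves whose varieties of minimal rational tangents are projectively equivalent to a fixed non-singular variety $Z$. Hwang's flatness theorem, as corrected by Fu and Hwang, assumes linear normality, tangential non-degeneracy and three vanishing conditions. We remove linear normality and show that the vanishing is needed only for three subsheaves defined by the second fundamental form. The condition added by Fu and Hwang can be omitted when ${\rm codim}\,Z\le\dim Z+1$. This bound is sharp in every dimension: in codimension $\dim Z+2$ there are non-flat families, modeled on a Lie group, which satisfy all of Hwang's original hypotheses. In small codimension a single vanishing condition suffices.
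\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Let $X$ be a projective manifold of dimension $n\ge3$. Let $\sK$ be a {\em family of minimal rational curves} on $X$, that is, a component of the space of rational curves whose members through a general point $x$ form a non-empty projective variety. Their tangent directions at $x$ make up the {\em variety of minimal rational tangents} $\sC_x\subset\BP T_xX$. Two families are {\em equivalent} at given points if a biholomorphism between neighborhoods of these points matches the germs of their members.

Throughout, $V$ is a vector space of dimension $n$, and $Z\subset\BP V$ is an irreducible, non-singular, non-degenerate variety of dimension $p\ge1$ and codimension $c\ge1$. We call $\sK$ {\em $Z$-isotrivial} if $\sC_x$ is projectively equivalent to $Z$ for general $x$.

\begin{example}[{\cite[Example 1.7]{Hw10}}]\label{flat}
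Blow up $\BP(V\oplus\C)$ along $Z$. The affine lines of $V$ with direction in $Z$ become a $Z$-isotrivial family, the {\em flat model}.
\end{example}

\begin{question}[{\cite[Question 1.8]{Hw10}}]\label{Q}
Is every $Z$-isotrivial family equivalent to the flat model at general points?
\end{question}

Mok \cite{Mo} proved this when $Z$ is the variety of minimal rational tangents of an irreducible Hermitian symmetric space. Other homogeneous $Z$ are studied in \cite{HL}, \cite{Liu} and \cite{CN}. For varieties without continuous automorphisms, Hwang introduced the first three of the following conditions.
\begin{enumerate}
\item[(1)] $Z$ is linearly normal.
\item[(2)] $Z$ is {\em tangentially non-degenerate}: its tangent lines span $\wedge^2V$.
\item[(3)] $H^0(Z,T_Z(1))=H^0(Z,\ad(T_Z)(1))=0$, where $\ad$ denotes traceless endomorphisms.
\item[(4)] $H^0(Z,\Omega_Z(1))=0$.
\end{enumerate}

\begin{theorem}[\cite{Hw10}, \cite{FH}]\label{old}
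Under {\rm(1)--(4)}, the answer to Question \ref{Q} is affirmative.
\end{theorem}

This is Theorem 1.11 of \cite{Hw10}, where it is stated without (4). Fu and Hwang \cite[Section 3]{FH} found a gap in the proof and added (4) to close it. They also settled many complete intersections; see \cite{Hw13} for hypersurfaces. When $Z$ has finitely many projective automorphisms, the general flatness criteria of \cite{FH} and \cite{HL} in terms of $Z$ require $H^0(Z,T_Z(1))=0$ as well.

We show that only special sections of the three bundles matter. Let $\II_z:\Sym^2T_zZ\to N_{Z,z}$ be the second fundamental form, and let $|\II_z|\subset\Sym^2T_z^*Z$ be the image of its transpose.

\begin{definition}
For $z\in Z$ we define three vector spaces.
\begin{itemize}
\item $\sS_z$ consists of the $v\in T_zZ$ such that the derivative $\partial_v\II$, taken in any local trivializations, is tangent to the orbit of $\II_z$ under ${\rm GL}(T_zZ)\times{\rm GL}(N_{Z,z})$.
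\item $\sG_z$ is the infinitesimal stabilizer of $|\II_z|$ in $\mathfrak{sl}(T_zZ)$.
\item $\sD_z$ consists of the $\theta\in T_z^*Z$ with $\theta\cdot T^*_zZ\subset|\II_z|$.
\end{itemize}
We write $H^0(\sS(1))$, $H^0(\sG(1))$, $H^0(\sD(1))$ for the spaces of sections of $T_Z(1)$, $\ad(T_Z)(1)$, $\Omega_Z(1)$ with values in these subspaces at general points.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume that $H^0(\sS(1))=H^0(\sG(1))=0$ and that at least one of the following holds:
\begin{enumerate}
\item[(a)] $H^0(\sD(1))=0$;
\item[(b)] $c\le p$, or else $c=p+1$ and $H^0(Z,T_Z(1))=0$;
\item[(c)] the restriction $H^0(\BP V,\Omega_{\BP V}(3))\to H^0(Z,\Omega_Z(3))$ is injective.
\end{enumerate}
Then Question \ref{Q} has an affirmative answer if and only if $Z$ is tangentially non-degenerate.
\end{theorem}

In particular, (1) can be deleted from Theorem \ref{old}, and (2) and (3) alone suffice when $c\le p+1$. This bound is optimal.

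\begin{theorem}\label{sharp}
For every $p\ge1$ there is a variety $Z$ of dimension $p$ and codimension $p+2$, satisfying {\rm(1), (2)} and {\rm(3)}, such that the $Z$-isotrivial families form exactly two equivalence classes at general points. One is flat. The other is a left-invariant family on ${\rm SL}_2\ltimes(\C^2)^p$.
\end{theorem}

Thus the original statement of Theorem \ref{old} is false. So is the stronger statement proposed in \cite{Hw10}, in which (3) is replaced by its untwisted version. The appearance of a Lie group is explained by the next result.

\begin{theorem}\label{Lie}
Assume {\rm(2)} and $H^0(\sS(1))=H^0(\sG(1))=0$. Suppose that evaluation at a general point of $Z$ is injective on $H^0(\sD(1))$, or merely on its subspace $\Theta_Z$ defined in Section \ref{s.bracket}. Then every $Z$-isotrivial family is equivalent, at general points, to the family of left cosets of the subgroups $\exp(\C u)$, $[u]\in Z$, in a Lie group whose Lie algebra has underlying space $V$.
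\end{theorem}

The condition on $\sG$ cannot be omitted from Theorem \ref{main} (Example \ref{product}). In small codimension, however, only the condition on $\sS$ is needed.

\begin{theorem}\label{small}
If $p>6(c-1)$ and $H^0(\sS(1))=0$, then Question \ref{Q} has an affirmative answer.
\end{theorem}

Hartshorne's conjecture predicts that such a $Z$ is a complete intersection, but the proof does not use it. In a wide range of codimensions, all hypotheses of Theorem \ref{main} follow from an open condition at one point.

\begin{corollary}\label{jet}
Let $3\le c<p(p+1)/4$. There is a dense Zariski open set of $3$-jets of $p$-dimensional submanifolds of $\BP^{p+c}$ with the following property. If the $3$-jet of $Z$ at some point lies in this set, then Question \ref{Q} has an affirmative answer.
\end{corollary}

This applies, for instance, to any projective manifold of dimension $p\ge5$, embedded in $\BP^{2p+1}$ by general sections of a sufficiently ample line bundle. For these embeddings (1), (3) and (4) all fail.

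We use the frame formalism of \cite{Hw10}. The argument there stays near one point, because the adapted frame does not extend along a whole minimal rational curve. We follow the frame along the curve nevertheless, starting from Mok's observation \cite{Mo} that the second fundamental form is constant on it. Under the hypotheses on $\sS$ and $\sG$, and (2), the frame degenerates at just one point of the curve. The complement is an affine line, on which a rational function without zeros or poles is constant. This fact takes the place of linear normality. It also supplies the trace identity needed for the bound $c\le p+1$.

One natural question remains open. We do not know whether the injectivity hypothesis of Theorem \ref{Lie} can be dropped, and in particular whether (2) and (3) always imply local homogeneity.

\section{Frames and their structure functions}

\begin{definition}
A {\em frame} on an $n$-dimensional complex manifold $U$ is a linear map $w\mapsto D_w$ from $V$ to the vector fields on $U$ which induces an isomorphism $V\to T_xU$ at each point. Its {\em structure function} $\sigma:U\to\Hom(\wedge^2V,V)$ is given by $[D_w,D_{w'}]=D_{\sigma(w,w')}$. For $\ell\in V^*$ let $\iota(\ell)(w,w')=\ell(w)w'-\ell(w')w$. Put
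$$a(w)=\frac{\tr\sigma(w,\cdot)}{n-1},\qquad \beta=\sigma-\iota(a),$$
and let $\alpha$ be the $1$-form with $\alpha(D_w)=a(w)$. Then $\beta$ is {\em traceless}: $\tr\beta(w,\cdot)=0$ for all $w$.
\end{definition}

Part (iii) of the next lemma is Theorem 3.4 of \cite{Hw10}.

\begin{lemma}\label{frame}
\begin{enumerate}
\item[(i)] Replacing $D$ by $hD$, where $h$ is a function without zeros, replaces $\beta$ by $h\beta$ and $\alpha$ by $\alpha+d\log h$.
\item[(ii)] If $\beta=\sum\beta^ie_i$ in a basis $(e_i)$ of $V$, then
$$(n-2)\,d\alpha(D_w,D_{w'})+\sum_iD_{e_i}\beta^i(w,w')=a(\beta(w,w')).$$
\item[(iii)] We have $\beta=0$ if and only if, locally, some $hD$ consists of commuting vector fields.
\end{enumerate}
\end{lemma}

\begin{proof}
The structure function of $hD$ is $h\sigma+\iota(Dh)$, which gives (i). The Jacobi identity says that the cyclic sum of $(D_w\sigma)(w',w'')+\sigma(w,\sigma(w',w''))$ vanishes. Its trace in $w''$ is
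$$(n-1)\,d\alpha(D_w,D_{w'})+\sum_iD_{e_i}\sigma^i(w,w')=0.$$
The contribution of $\iota(a)$ to the last sum is
$$D_{w'}a(w)-D_wa(w')=-d\alpha(D_w,D_{w'})-a(\beta(w,w')).$$
This proves (ii). If $\beta=0$, then $\alpha$ is closed by (ii), so a local rescaling makes $\alpha=0$ and $\sigma=0$. The converse follows from (i).
\end{proof}

\section{Brackets adapted to a projective variety}\label{s.bracket}

Let $\hZ\subset V$ be the cone over $Z$, and let $\Gamma\subset{\rm PGL}(V)$ be the stabilizer of $Z$. For $0\ne u\in\hZ$, denote by $\hT_u\subset\hT^{(2)}_u\subset V$ the affine tangent space and the second osculating space. We call $(u,v)$ a {\em tangent pair} if $v\in\hT_u$. When $u(z_1,\dots,z_p)$ is a local parametrization of $Z$, lifted to $\hZ$, its derivatives are written $u_i$ and $u_{ij}$.

\begin{lemma}\label{eta}
If $\eta\in\wedge^2V^*$ vanishes on all tangent pairs, then $\eta(u,\hT_u^{(2)})=0$. Hence $Z$ is tangentially non-degenerate if $\hT^{(2)}_u=V$ for general $u$.
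\end{lemma}

\begin{proof}
Differentiating $\eta(u,u_i)=0$ gives $\eta(u_j,u_i)+\eta(u,u_{ij})=0$. Take the part symmetric in $i,j$.
\end{proof}

\begin{definition}
Let $\Theta_Z$ be the space of traceless $\beta\in\Hom(\wedge^2V,V)$ such that $\beta(u,v)\in\C u$ for every tangent pair $(u,v)$.
\end{definition}

Without the trace condition, this is the space $\Xi'_Z$ of \cite{FH}. As in that paper, the equation $\beta(u,v)=\theta(v)u$ defines a section $\theta$ of $\Omega_Z(1)$. Put $\theta_i=\theta(u_i)$. Differentiating $\beta(u,u_i)=\theta_iu$ and symmetrizing, we get
\begin{equation}\label{theta}
2\beta(u,u_{ij})\equiv\theta_iu_j+\theta_ju_i \pmod{\C u}.
\end{equation}
If $\lambda\in V^*$ vanishes on $u$, then $\lambda\circ\beta(u,\cdot)$ is a conormal covector. By \eqref{theta}, its quadric in $|\II|$ is the product of $\theta$ and $\lambda|_{\hT_u}$. Thus $\theta\in H^0(\sD(1))$. Under condition (2), the map $\beta\mapsto\theta$ is injective, and we regard $\Theta_Z$ as a subspace of $H^0(\sD(1))$.

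\begin{proposition}\label{Theta}
Assume that $Z$ is tangentially non-degenerate and $\Gamma$ is finite. Then each of the conditions {\rm(a), (b), (c)} of Theorem \ref{main} implies $\Theta_Z=0$.
\end{proposition}

\begin{proof}
Case (a) is clear. For the other cases, let $0\ne\beta\in\Theta_Z$ and let $u\in\hZ$ be general. We may assume $\theta_1\neq0$ at $u$. Put $b=\beta(u,\cdot)$. By \eqref{theta}, $b$ maps $\hT_u^{(2)}$ to $\hT_u$ and induces a surjection
\begin{equation}\label{onto}
\hT_u^{(2)}/\hT_u\longrightarrow\hT_u/\C u .
\end{equation}

Assume (b). We claim that $b(V)\subset\hT_u$. This is clear if $\hT_u^{(2)}=V$. Otherwise, counting dimensions shows that $c=p+1$, that \eqref{onto} is bijective, and that $\hT_u^{(2)}$ is a hyperplane. As $b$ is traceless and is nilpotent on this hyperplane, $b(V)\subset\hT_u^{(2)}$. Hence $b^2(V)\subset\hT_u$. For fixed $w\in V$, the map $u\mapsto\beta(u,\beta(u,w))$ therefore defines a section of $T_Z(1)$, which vanishes by assumption. So $b^2(V)\subset\C u$, and the bijectivity of \eqref{onto} proves the claim.

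By the claim, each endomorphism $\beta(\cdot,w)$ of $V$ is a vector field tangent to $\hZ$. It is scalar because $\Gamma$ is finite. Then $b(V)\subset\C u$, contradicting \eqref{onto}.

Assume (c). For $\lambda\in V^*$, the form $\lambda(\beta(w,\beta(w,dw)))$ is a section of $\Omega_{\BP V}(3)$ whose restriction to $Z$ is zero. Hence $\beta(w,\beta(w,w'))=0$ for all $w,w'$. But \eqref{theta} gives $b^2(u_{11})=\theta_1^2u\ne0$.
\end{proof}

The next two lemmas are used only for Theorem \ref{small}. The first is a rank restriction of Landsberg \cite{La}, whose proof we recall.

\begin{lemma}\label{rank}
At a general point of $Z$, the quadric $\II_\lambda$ of every non-zero conormal covector $\lambda$ has corank at most $2(c-1)$.
\end{lemma}

\begin{proof}
Otherwise there is a local holomorphic family $\lambda(z)\in V^*\setminus 0$ of conormal covectors whose quadrics have corank at least $2c-1$. For $v\in\ker\II_\lambda$, the derivative $\partial_v\lambda$ is again conormal. So the differential of $z\mapsto[\lambda(z)]$ has rank at most $c-1$ on $\ker\II_\lambda$, and the fibers of this map have dimension at least $c$. But by Zak's theorem on tangencies \cite{Za}, a hyperplane is tangent to $Z$ along a set of dimension at most $c-1$.
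\end{proof}

\begin{lemma}\label{linear}
Let $R$ be an endomorphism of a $p$-dimensional vector space $T$. Let $I\subset\Sym^2T^*$ be a subspace preserved by $1+tR$ for all small $t$. If every non-zero element of $I$ has rank $>2p/3$, then these maps act on $I$ by scalars.
\end{lemma}

\begin{proof}
By Zariski density, all invertible maps $s+tR$ preserve $I$. Since polynomials split into linear factors, so does the whole group $\C[R]^\times$.

Let $T_i$, of dimension $p_i$, be the generalized eigenspaces of $R$. The torus which scales them lies in $\C[R]^\times$. Thus $I=\bigoplus_{i\le j}I_{ij}$ with $I_{ij}\subset T_i^*\cdot T_j^*$. If $I_{ii}\ne0$, then $p_i>2p/3$. If $I_{ij}\ne0$ with $i\ne j$, then $p_i,p_j>p/3$. So at most one summand is non-zero, and the torus acts by scalars.

It remains to show that $1+\nu$ acts trivially for every nilpotent $\nu\in\C[R]$. The commuting nilpotent operators
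$$\delta q=q(\nu\cdot,\cdot)+q(\cdot,\nu\cdot),\qquad mq=q(\nu\cdot,\nu\cdot)$$
preserve $I$. Suppose they are not both zero on $I$. Choose $q\in I$ such that $\delta q$ and $mq$ are not both zero, but are both killed by $\delta$ and $m$. Put $q'=mq$ if $mq\ne0$, and $q'=\delta q$ otherwise.

Let $K=\ker\nu$ and $L={\rm im}\,\nu$. In both cases $K\cap L\subset\ker q'$ and $q'(K,K)=0$. Moreover $q'(L,L)=0$ since $mq'=0$, and $q'(L,K)=0$ since $\delta q'=0$. Thus $K+L$ is isotropic for $q'$. Its codimension is $s=\dim(K\cap L)$. Hence $q'$ has rank at most $\min(2s,p-s)\le2p/3$, a contradiction.
\end{proof}

\section{Second fundamental forms along minimal rational curves}\label{s.II}

Let $\sK$ be a $Z$-isotrivial family on $X$. A member is {\em standard} if its normalization $C\cong\BP^1$ is immersed in $X$ with normal bundle $N_C\cong\sO(1)^p\oplus\sO^c$. Write $N_C^+$ for the subbundle $\sO(1)^p$. Let $\rho:\sU\to\sK^o$ be the universal $\BP^1$-bundle over the open set of standard members. Let $\mu:\sU\to X$ be the evaluation map and $\tau:\sU\to\BP TX$ the tangent map. Put $\sV=\ker d\mu$.

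We use the following known facts; see \cite{HM99}, \cite{Ke}, \cite{HM04}, \cite{Ar} and \cite[Section 6]{Hw10}. The first holds because the tangent map at a general point is finite and birational, $Z$ is non-singular, and the tangent map is immersive exactly at the standard members.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(i)] There is a dense Zariski open set $M\subset X$ such that, for $x\in M$, all members through $x$ are standard, $\tau:\mu^{-1}(x)\to\sC_x$ is an isomorphism, and $\sC_x$ is projectively equivalent to $Z$.
\item[(ii)] $\sK^o$ is smooth with tangent spaces $H^0(N_C)$, and $\mu$ is a submersion. For a fiber $C$ of $\rho$ and $t\in C$, the map $d\rho$ identifies $\sV_t$ with the space of sections of $N_C$ vanishing at $t$. In particular $\sV|_C\cong\sO(-1)^p$.
\item[(iii)] $d\tau$ sends such a section to its derivative at $t$. It gives an isomorphism $\sV|_C\to\Hom(T_C,N_C^+)$.
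\end{enumerate}
\end{proposition}

Thus $\tau$ immerses the fibers of $\mu$. Along $C$, the second fundamental forms of these immersions give a section of the trivial bundle
$$\Sym^2\sV^*|_C\otimes\Hom(T_C,N_C/N_C^+).$$
So they are {\em constant along $C$} in the trivializations induced by a local trivialization of $\sO(1)$. This is Mok's parallel transport \cite{Mo}.

A frame on $U\subset M$ is {\em adapted} if it maps $Z$ onto $\sC_x$ at each $x$. It determines a map $f:\mu^{-1}(U)\to Z$ such that $(\mu,f)$ identifies $\mu^{-1}(U)$ with $U\times Z$.

\begin{proposition}\label{geodesic}
Assume $H^0(\sS(1))=0$. Then $\Gamma$ is finite and, for every adapted frame $D$, the map $f$ is locally constant on the fibers of $\rho$. In other words, the germs of members of $\sK$ are the integral curves of the fields $D_u$, $[u]\in Z$.
\end{proposition}

\begin{proof}
An element of the Lie algebra of $\Gamma$ gives a vector field on $Z$ with values in $\sS$. Its product with a linear form lies in $H^0(\sS(1))$, so the field vanishes on $Z$. As $Z$ is irreducible and non-degenerate, the element is zero.

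On $\mu^{-1}(x)\cong Z$, the line bundle $\ker d\rho$ is $\sO(-1)$. The restriction of $df$ to it is a section of $T_Z(1)$. The isomorphism class of $\II_{f(t)}$ is constant along each fiber of $\rho$, so this section takes values in $\sS$. Hence it vanishes.
\end{proof}

{\em In the rest of this section and in the next, we assume $H^0(\sS(1))=0$.} After shrinking $M$, the projective equivalences $Z\to\sC_x$ form an algebraic principal $\Gamma$-bundle $\widetilde M\subset\BP\Hom(V,TX)$ over $M$. So adapted frames exist locally, and any two differ by an element of $\Gamma$ and a rescaling.

Fix an adapted frame near $x\in M$ and a point $[u]\in Z$ with trivial stabilizer in $\Gamma$. Let $o\in\sU$ be the point $(x,[u])$ and let $C$ be the fiber of $\rho$ through $o$. The germ of $f$ at $o$ descends to a small neighborhood $B$ of $\rho(o)$. So it extends to a map $f:\rho^{-1}(B)\to Z$, constant on fibers, whose values have trivial stabilizers.

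The natural morphism $\mu^{-1}(M)\to Z/\Gamma$ is also constant on the fibers of $\rho$, so it agrees with $f$ modulo $\Gamma$. For each $y\in\rho^{-1}(B)\cap\mu^{-1}(M)$ there is therefore a unique $\bar g(y)\in\widetilde M$ over $\mu(y)$ with
$$\bar g(y)(f(y))=\tau(y).$$
Locally, $\bar g$ is the pull-back of a section of $\widetilde M$.

\begin{lemma}\label{mero}
For every $y\in C$ there are a neighborhood $U$ of $\mu(y)$ in $X$ and a holomorphic section $g$ of $\Hom(V,TU)$, not identically zero on any hypersurface, whose restriction to $U\cap M$ is an adapted frame representing $\bar g$ near $y$.
\end{lemma}

\begin{proof}
Take a neighborhood $U\times\Delta$ of $y$ on which $\mu$ is the projection, with $\Delta$ a polydisc. Then $\bar g$ descends to a section of $\widetilde M$ over $U\cap M$. Its image is a connected component of $\widetilde M|_{U\cap M}$, so its closure is analytic. The section is therefore meromorphic on $U$. Shrink $U$, clear denominators and remove common factors to obtain $g$. Over $M$, $g$ is locally a function times a frame. This function vanishes on no hypersurface, so it has no zeros.
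\end{proof}

Let $\varphi:\sV|_C\to T_{[u]}Z$ be the restriction of $df$. It is a $p\times p$ matrix of linear forms on $C$, and its value $\varphi_t$ is invertible when $\mu(t)\in M$. Let $\sJ\subset H^0(N_C)$ be the kernel of the differential of $f:B\to Z$. It has dimension $n-1$.

\begin{lemma}\label{Jacobi}
\begin{enumerate}
\item[(i)] If $\varphi_t$ is invertible, so is the evaluation $\sJ\to N_{C,t}$.
\item[(ii)] Let $t$ be a coordinate on $C$ near $o$. Rescale the frame so that $D_u=d\mu(\partial_t)$ along $C$. For $J\in\sJ$, write $J(t)=D_{j(t)}$ with $j(t)\in V/\C u$. Then $j'=-\sigma(u,j)$ in $V/\C u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of the evaluation is $\sJ\cap\sV_t=\ker\varphi_t$, which gives (i). A section $J\in\sJ$ is the first variation of a family of integral curves of $D_u$. It is thus invariant under the flow of $D_u$, modulo $D_u$. Since $[D_u,D_j]=D_{j'+\sigma(u,j)}$ along $C$, this gives (ii).
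\end{proof}

\section{Adapted frames along a minimal rational curve}

We keep the notation of Section \ref{s.II}.

\begin{proposition}\label{pencil}
If $H^0(\sG(1))=0$, then $\varphi$ is the product of one linear form and a constant invertible matrix.
\end{proposition}

\begin{proof}
For an adapted frame on $U$, the map $\varphi=df|_{\sV}$ is defined on all of $\mu^{-1}(U)$. Locally over $\sK^o$ we can write $\sV=\sO(-1)^p$. Trivialize $\sO(-1)$ locally, differentiate $\varphi$ along the fibers of $\rho$, and take the traceless part of $d\varphi\circ\varphi^{-1}$. Along a fiber, the choices change $\varphi$ only by a scalar function and a constant matrix on the right. So the result is well defined. On each $\mu^{-1}(x)\cong Z$ it is a holomorphic section of $\ad(T_Z)(1)$.

Since the second fundamental form is constant along $C$, the maps $\varphi_t\varphi_{t_0}^{-1}$ preserve $|\II_{[u]}|$. Hence the section takes values in $\sG$, and it vanishes. Therefore the matrices $\varphi_t$ are proportional to each other for $t$ near $o$, which proves the assertion.
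\end{proof}

\begin{theorem}\label{structure}
Assume that $H^0(\sS(1))=H^0(\sG(1))=0$ and that $Z$ is tangentially non-degenerate. Then, for every adapted frame, $\beta$ takes values in $\Theta_Z$ and $\alpha$ is closed.
\end{theorem}

\begin{proof}
Choose an affine coordinate $t$ on $C$ such that the linear form of Proposition \ref{pencil} vanishes at $t=\infty$. This point does not lie over $M$. Call the frame {\em normalized} if $D_u=d\mu(\partial_t)$ along $C$ near $o$.

\medskip
{\em Step 1. For a normalized frame, $\sigma(u,v)\in\C u$ along $C$ for all $v\in\hT_u$.}

Let $\xi$ be the rational section of $\sV|_C$ such that $\varphi(\xi)$ is the constant vector $(u\mapsto v)\in T_{[u]}Z$. Its only possible pole is a simple one at $\infty$, where $\partial_t$ has a double zero. Thus $J=d\tau(\xi)(\partial_t)$ is a holomorphic section of $N_C$ vanishing at $\infty$. So $J\in\sV_\infty$, and $J\in\sJ$ because $\varphi_\infty=0$.

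On the other hand $\tau=\bar g\circ f$ on the fibers of $\mu$, so $J=D_v$ modulo $D_u$. Lemma \ref{Jacobi}(ii), with $j=v$ constant, proves the assertion.

The point $x\in M$ was arbitrary, and the points $[u]$ with trivial stabilizer are dense. Rescaling, we conclude that every adapted frame satisfies
\begin{equation}\label{plane}
\sigma(u',v)\in\C u'+\C v\quad\text{for all tangent pairs }(u',v).
\end{equation}

\medskip
{\em Step 2. If $y\in C$ and $y\ne\infty$, the map $g$ of Lemma \ref{mero} is invertible at $\mu(y)$.}

As $\varphi_y$ is invertible, $(\mu,f)$ identifies a neighborhood of $y$ with $U\times Z'$, where $Z'$ is a connected neighborhood of $[u]$ in $Z$. Lift $\tau$ to a holomorphic map $\zeta(x',z)\in T_{x'}X\setminus0$. Then $g(x')u(z)=\psi\,\zeta(x',z)$ for a holomorphic function $\psi$ without zeros over $M$. If $\psi$ had zeros, it would vanish on $H\times Z'$ for a hypersurface $H\subset U$. Since $Z'$ spans $V$, the map $g$ would then vanish on $H$, which is excluded. So $\psi$ is a unit. Because $\tau$ immerses the fibers of $\mu$, it follows that $g(x')$ is injective on $\hT_{u'}$ for all $x'\in U$ and $[u']\in Z'$.

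Put $D_w=g(w)$. By this injectivity and \eqref{plane}, the function $\sigma(u',v)$ extends holomorphically from $U\cap M$ to $U$ for each tangent pair over $Z'$. These pairs span $\wedge^2V$, so $\sigma$ itself extends. The Lie derivative of $\Lambda=D_{e_1}\wedge\dots\wedge D_{e_n}$ along $D_u$ is $\tr\sigma(u,\cdot)\,\Lambda$. Hence the zero set of $\Lambda$ is invariant under the flow of $D_u$. The orbit of $\mu(y)$ is a branch of $\mu(C)$, and it meets $M$. Therefore $\Lambda\ne0$ at $\mu(y)$.

\medskip
{\em Step 3. For a normalized frame, $a(u)=0$ along $C$.}

Let $g(t):V\to T_{\mu(t)}X$ be the lift of $\bar g(t)$ with $g(t)u=d\mu(\partial_t)$. It is rational in $t$ by Lemma \ref{mero}. By Step 2 it is regular and invertible for $t\neq\infty$. By Lemma \ref{Jacobi}(i), the determinant of
$$\sJ\to V/\C u,\qquad J\mapsto g(t)^{-1}J(t),$$
is a rational function without zeros or poles on the affine line. So it is constant. Lemma \ref{Jacobi}(ii) now gives $\tr\sigma(u,\cdot)=0$.

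By Steps 1 and 3, $\beta(u,v)=\sigma(u,v)+a(v)u\in\C u$ at $x$. This property is unaffected by rescaling, and it holds for a dense set of $[u]$. Hence $\beta$ takes values in $\Theta_Z$.

\medskip
{\em Step 4. The form $\alpha$ is closed.}

Shrinking $B$, extend $t$ to $\rho^{-1}(B)\cong B\times\BP^1$ so that $\varphi$ vanishes at $t=\infty$ on every fiber. For $g$ as in Lemma \ref{mero}, define a meromorphic function $h$ by $g(u(z))=h\,d\mu(\partial_t)$, where $z$ is the value of $f$. The zeros and poles of $h$ lie over $X\setminus M$. As $\mu$ is a submersion, $h$ is locally a unit times the pull-back of a meromorphic function on $X$. So the restriction of $d\log h$ to $\sV$ is holomorphic, and it does not depend on $g$.

Let $\partial$ be the section of $\sV$ with $df(\partial)=\partial/\partial z_i$. Its only pole is a simple one along $t=\infty$. Therefore $k=\partial\log h$ is a polynomial of degree at most one in $t$.

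Now work near $o$, on $U\times Z$. Put $u=u(z)$, $v=u_i(z)$, $L=D_u=h\partial_t$ and $L'=[\partial,L]=D_v$. By Step 3 and Lemma \ref{frame}(i), $a(u)=L\log h$. Applying $\partial$ gives $a(v)=Lk+L'\log h$. If $\beta(u,v)=\theta u$, then $[L,L']=a(u)L'+(\theta-a(v))L$. Hence
\begin{align*}
d\alpha(D_u,D_v)&=La(v)-L'a(u)-\theta a(u)\\
&=L^2k+[L,L']\log h-\theta a(u)\\
&=L^2k-a(u)Lk=h^2\partial_t^2k=0 .
\end{align*}
Tangential non-degeneracy gives $d\alpha=0$.
\end{proof}

\section{Non-flat families}

The families in this section are obtained by blowing up, as in Example \ref{flat}. We use the following observation.

\begin{lemma}\label{compact}
Let $\sK_0$ be an algebraic family of smooth rational curves on a quasi-projective manifold $X_0$, containing all small deformations of its members. Suppose that the members through a general point form an irreducible projective variety. Then any smooth projective compactification $X$ of $X_0$ carries a family of minimal rational curves with the same members through a general point.
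\end{lemma}

\begin{proof}
The dominant component of $\sK_0$ is a dense open subset of a component $\sK$ of the space of rational curves on $X$. For general $x$, its members through $x$ are dense among those of $\sK$. They also form a closed subset, being a projective variety.
\end{proof}

The first construction is a quotient, by dilations, of a left-invariant family on a Heisenberg group. For Legendrian $Z$, the latter family appears in \cite{Hw22}.

\begin{proposition}\label{degenerate}
If $\Gamma$ is finite and $Z$ is not tangentially non-degenerate, there is a non-flat $Z$-isotrivial family.
\end{proposition}

\begin{proof}
Let $0\neq\eta\in\wedge^2V^*$ vanish on all tangent pairs. The total space $P$ of $\sO_{\BP V}(2)$ is the quotient of $(V\setminus0)\times\C$ by $(x,y)\sim(\lambda x,\lambda^2y)$. Embed $Z$ in its zero section. For $[u]\in Z$ and $x\notin\hT_u$, consider the curve
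\begin{equation}\label{curve}
t\mapsto[x+tu,\ y+t\eta(x,u)].
\end{equation}
It meets $Z$ at $t=\infty$, with normal direction $(x,\eta(x,u))\in V/\hT_u\oplus\C$. The graphs of the forms $\eta(\cdot,u)$ make up a smooth divisor $S$ in the exceptional divisor of ${\rm Bl}_ZP$. Among the sections of $\sO(2)$ over the line $\langle x,u\rangle$, the curves \eqref{curve} are exactly those which pass through $[u,0]$ with direction in $S$.

Let $X_0$ be the blow-up of ${\rm Bl}_ZP$ along $S$. Let $\sK_0$ consist of the proper transforms of those curves \eqref{curve} which meet $Z$ only at $t=\infty$. A small deformation of a member still projects to a section over a line, and still meets the last exceptional divisor. So it belongs to $\sK_0$.

For general $(x,y)$, every $[u]\in Z$ gives a member. Indeed $\hT_u^{(2)}\neq V$ for general $u$ by Lemma \ref{eta}, so the spaces $\hT_u$ do not fill a dense subset of $V$. Moreover, a second intersection with $Z$ would put $(x,y)$ in the image of
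$$\hZ\times\hZ\to V\times\C,\qquad(u',u'')\mapsto(u'+u'',\eta(u',u'')).$$
The differential of this map is $(v',v'')\mapsto(v'+v'',\eta(v',u'')+\eta(u',v''))$. If $v'+v''=0$, both vectors lie in $\hT_{u'}\cap\hT_{u''}$, and the second entry vanishes. So the map is not dominant, and Lemma \ref{compact} applies.

On the slice $y=1$, the curve \eqref{curve} has direction $u-\frac12\eta(x,u)x$ at $x$. Thus the family is $Z$-isotrivial, with adapted frame $D_w(x)=w-\frac12\eta(x,w)x$. A direct computation gives
$$\sigma=-\eta\otimes x+\tfrac12\iota(\eta(x,\cdot)).$$
As $n\ge3$, the vector $\eta(w,w')x$ does not lie in $\C w+\C w'$ for general $x,w,w'$. So $\beta\ne0$. Since $\Gamma$ is finite, the same holds for every adapted frame, and the family is not flat.
\end{proof}

We turn to the family of Theorem \ref{sharp}. Lines on hyperplane sections of Grassmannians are a known source of non-flat families with large $\Gamma$; see \cite{FH} and \cite{HL}. We cut such a family down.

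Let $F=E\oplus E'$ with $\dim E=2$ and $\dim E'=p$. Let
$$G=\{\gamma\in{\rm GL}(F):\ (\gamma-1)F\subset E,\ \det\gamma|_E=1\}\cong{\rm SL}_2\ltimes(\C^2)^p,$$
and let $V\subset E\otimes F^*$ be its Lie algebra, of dimension $2p+3$. Put
$$Y=\{[e\otimes b]:\ e\in E,\ b\in F^*,\ b(e)=0\}\subset\BP V .$$
This is the smooth rational normal scroll of dimension $p+1$ associated with the bundle $\sO(2)\oplus\sO(1)^p$ on $\BP E$.

\begin{lemma}\label{scroll}
$Y$ is tangentially non-degenerate, and $\Theta_Y$ is spanned by the Lie bracket of $V$.
\end{lemma}

\begin{proof}
Write $V=\Sym^2E\oplus(E\otimes W)$ with $W=E'^*$. The cone over $Y$ consists of the vectors $\lambda e^2+e\otimes\omega$. The lines in the rulings span $(\Sym^3E\otimes W)\oplus(\Sym^2E\otimes\wedge^2W)$. The tangent lines
$$(e^2+e\otimes\omega)\wedge(2ee'+e'\otimes\omega),$$
separated by degree in $\omega$, supply the remaining summands $\wedge^2\Sym^2E$, $E\otimes W$ and $\wedge^2E\otimes\Sym^2W$ of $\wedge^2V$. For the middle one, note that $e^2\otimes e'-2ee'\otimes e\notin\Sym^3E$.

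For a tangent pair $u=e\otimes b$, $v=e'\otimes b+e\otimes b'$, we have $[u,v]=(b(e')-b'(e))u$. The bracket is traceless because $V=[V,V]$, so it lies in $\Theta_Y$. Finally, $\Theta_Y$ injects into $H^0(Y,\Omega_Y(1))$. Since $H^0(\BP^p,\Omega(1))=0$, the latter space is $H^0(\BP^1,\Omega\otimes(\sO(2)\oplus\sO(1)^p))=\C$.
\end{proof}

\begin{proposition}\label{group}
Let $Z\subset Y$ be an irreducible non-singular hypersurface. Then the curves $\gamma\exp(\C u)$, with $\gamma\in G$ and $[u]\in Z$, define a $Z$-isotrivial family of minimal rational curves on a projective compactification of $G$.
\end{proposition}

\begin{proof}
Composing with the projection to $E$ identifies $G$ with the set of $x\in\Hom(F,E)$ such that $\det x|_E=1$. Embed $\Hom(F,E)$ in ${\rm Gr}(p+2,F\oplus E)$ by taking graphs. Let $\Delta_1$ and $\Delta_2$ be the Pl\"ucker coordinates which vanish when a subspace $S$ meets $0\oplus E$, respectively $E\oplus0$. Normalize them so that $\Delta_2/\Delta_1=\det x|_E$. Then $G$ is the complement of $\{\Delta_1=0\}$ in the hyperplane section $H=\{\Delta_1=\Delta_2\}$. The lines of $H$ through $x\in G$ are
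$$x+t\,x(e)\otimes b,\qquad[e\otimes b]\in Y.$$
These are the curves $\gamma\exp(t\,e\otimes b)$.

Let $\Sigma\subset H\setminus G$ be the open subset where both intersections are one-dimensional. At $S\in\Sigma$, the differentials $d\Delta_1,d\Delta_2\in S\otimes S^\perp$ have rank one, and their first factors are the two intersections. So they are independent. Hence $G\cup\Sigma$ is a manifold, in which $\Sigma$ is a smooth divisor. Define $\pi:\Sigma\to Y$ by $\pi(S)=[e\otimes b]$, where $S\cap(E\oplus0)=\C(e,0)$ and $\ker b$ is the projection of $S$ to $F$.

At $t=\infty$ the line above reaches the point
$$\{(w,x(w)):b(w)=0\}+\C(0,x(e)).$$
This point lies in $\Sigma$, the intersection is transversal, and $\pi$ maps the point to $[e\otimes b]$. For fixed $x$ these end points form a section of $\pi$, so $\pi$ is a submersion at each of them. Shrink $\Sigma$ to the set where $\pi$ is a submersion. Let $X_0$ be the blow-up of $G\cup\Sigma$ along the submanifold $\pi^{-1}(Z)$.

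The proper transforms of the lines with $[e\otimes b]\in Z$ meet the exceptional divisor transversally. A small deformation of one of them projects to a line meeting both $G$ and $\pi^{-1}(Z)$, so it is of the same kind. Now apply Lemma \ref{compact}.
\end{proof}

\begin{example}\label{product}
Let $\dim F=4$, and let $Z_1\subset\BP F$ and $Z_2\subset\BP F^*$ be smooth surfaces of degree at least $4$. They satisfy (2), and $H^0(T_{Z_i}(1))=H^0(\Omega_{Z_i}(1))=0$ by \cite[Section 3]{FH}. By the K\"unneth formula, the Segre product $Z=Z_1\times Z_2\subset\BP\End(F)$ satisfies (1), (4) and $H^0(T_Z(1))=0$. Since the $Z_i$ lie on no quadric, the tangent lines along the two factors span $\wedge^2F\otimes\Sym^2F^*$ and $\Sym^2F\otimes\wedge^2F^*$. So (2) holds too.

Embed ${\rm GL}(F)$ in ${\rm Gr}(4,F\oplus F)$ by graphs. The line $\gamma(1+t\,e\otimes b)$ meets each of the two boundary divisors once. At the first intersection, $S$ projects onto $\ker b$ in the first factor. At the second, $S\cap(F\oplus0)=\C(e,0)$. As in Proposition \ref{group}, blow up the locus $[b]\in Z_2$ in the first divisor. The total transform of the second divisor meets the proper transforms of the lines with $[b]\in Z_2$ with multiplicity one, so it is smooth at these points. The map $[e]$ is a submersion there, as one sees by varying $e$. Blow up the locus $[e]\in Z_1$ in the same way.

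Lemma \ref{compact} gives a $Z$-isotrivial family. The left-invariant frame is adapted, and its structure function is the bracket of $\End(F)$, which is traceless and non-zero. As $\Gamma$ is finite, the family is not flat.
\end{example}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Gamma$ is finite by Proposition \ref{geodesic}. Suppose $Z$ is tangentially non-degenerate. Then $\beta=0$ for every adapted frame, by Theorem \ref{structure} and Proposition \ref{Theta}. By Lemma \ref{frame}(iii), there are local coordinates with values in $V$ in which the constant vector fields form an adapted frame. By Proposition \ref{geodesic}, the members of $\sK$ are then the lines with direction in $Z$. The converse is Proposition \ref{degenerate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lie}]
By Theorem \ref{structure} and Lemma \ref{frame}(i), there is locally an adapted frame with $\alpha=0$. Then $\sigma=\beta$ takes values in $\Theta_Z$. Fix a tangent pair $(u,v)$ and write $\beta(u,v)=\theta u$, where $\theta$ is a function on $U$. Lemma \ref{frame}(ii) says that $D_u\theta=0$. Thus, at each point of $U$, the element $D_u\beta\in\Theta_Z$ gives a section of $\Omega_Z(1)$ vanishing at $[u]$.

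By hypothesis, $D_u\beta=0$ for general $u\in\hZ$. These vectors span $V$, so $\beta$ is constant. The fields $D_w$ therefore form a Lie algebra, and they are locally the left-invariant fields of a Lie group. By Proposition \ref{geodesic}, the members of $\sK$ are the left cosets of the subgroups $\exp(\C u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Y$ be the scroll of Lemma \ref{scroll}. A point $y\in Y$ and a hyperplane $H\subset T_yY$ impose the following linear conditions on four finite-dimensional spaces:
\begin{itemize}
\item $\eta\in\wedge^2V^*$ vanishes on the tangent pairs at $y$ with direction in $H$;
\item $\beta\in\Hom(\wedge^2V,V)$ satisfies $\beta(u,v)\in\C u$ for these pairs;
\item a section of $T_Y(1)$ has its value at $y$ in $H$;
\item a section of $\End(T_Y)(1)$ preserves $H$.
\end{itemize}
Each condition is closed in $(y,H)$. So finitely many pairs $(y_j,H_j)$, with distinct $y_j$, impose the same conditions as all pairs together. For $d\gg0$, Bertini's theorem gives a non-singular irreducible $Z\in|\sO_Y(d)|$ through the $y_j$ with $T_{y_j}Z=H_j$. It has dimension $p$ and codimension $p+2$. By construction and Lemma \ref{scroll}, $Z$ satisfies (2), and $\Theta_Z=\Theta_Y$ is spanned by the Lie bracket.

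By Serre duality and Serre vanishing, for $d\gg0$ the sections of $\sO_Y(1)$, $T_Y(1)$ and $\End(T_Y)(1)$ restrict isomorphically to $Z$. This gives (1). A section of $T_Z(1)$ extends to a section of $T_Y(1)$ with values in all the $H_j$. Its values then lie in all hyperplanes, so it is zero.

If $p=1$, then $\ad(T_Z)=0$. If $p\geq2$, then $H^1(Y,T_Y(1-d))$ and $H^2(Y,T_Y(1-2d))$ vanish for $d\gg0$, and hence so does $H^1(Z,T_Y(1-d)|_Z)$. By the conormal sequence, a section of $\End(T_Z)(1)\subset\Omega_Z\otimes T_Y(1)$ then lifts to a section of $\End(T_Y)(1)$. The lift preserves all the $H_j$, hence all hyperplanes, so it is scalar. This proves (3).

Since $\dim\Theta_Z=1$, Theorem \ref{Lie} applies. By its proof, every $Z$-isotrivial family has an adapted frame whose structure function is a constant multiple of the Lie bracket. After a constant rescaling, the multiple is $0$ or $1$. The two cases are realized by Example \ref{flat} and Proposition \ref{group}. They are inequivalent by Lemma \ref{frame}(i), because $\Gamma$ is finite.
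\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Use the notation of Section \ref{s.II}, with $[u]$ general. By Lemma \ref{rank}, $\II_{[u]}$ is surjective and every non-zero element of $|\II_{[u]}|$ has rank $>2p/3$. Choose an affine coordinate $t$ on $C$ vanishing at $o$. In the corresponding trivialization of $\sO(-1)$ we have $\varphi_t=(1+tR)\varphi_0$ for some $R\in\End(T_{[u]}Z)$. The second fundamental form is constant along $C$, so $1+tR$ preserves $|\II_{[u]}|$ for small $t$. By Lemma \ref{linear}, it acts on this space by scalars.

Scale the frame as in Lemma \ref{Jacobi}(ii). It induces isomorphisms
$$V/\hT_u\to(N_C/N_C^+)_t=\C^c$$
compatible with the second fundamental forms. These forms are surjective, so the isomorphisms are proportional to each other. The sections of $N_C/N_C^+$ are constant. Hence there is a scalar function $\chi$ with $j(t)\equiv\chi(t)j(0)$ modulo $\hT_u$ for all $J\in\sJ$. Lemma \ref{Jacobi} now gives, at the point $x$,
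$$\sigma(u,w)\equiv\ell(u)w\pmod{\hT_u}\quad\text{for all }w\in V,$$
where $\ell(u)=-\chi'(0)$.

By continuity such a relation holds for all $[u]\in Z$, and $\ell\in H^0(Z,\sO(1))$. Zak's theorem on linear normality \cite{Za} states that $Z$ is linearly normal when $p>2(c-1)$. So $\ell\in V^*$. Put $\sigma'=\sigma-\iota(\ell)$. Each $\sigma'(\cdot,w)$ is a linear vector field tangent to $\hZ$, hence scalar. As $\sigma'$ is skew-symmetric, $\sigma'=0$. Thus $\beta=0$, and we conclude as in the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jet}]
In affine coordinates, write $Z$ near the given point as the graph of a map $q+r+\cdots$ from $\C^p$ to $\C^c$, with $q$ quadratic and $r$ cubic.

By \cite{AVE}, a representation of a semisimple group has finite generic stabilizer if, on each simple factor, the ratio of the trace form to the Killing form exceeds $1$. For ${\rm SL}_p\times{\rm SL}_c$ acting on $\Sym^2(\C^p)^*\otimes\C^c$, the ratios are $c(p+2)/(2p)$ and $p(p+1)/(4c)$, so this applies. The representation has larger dimension than the group. Hence some non-constant homogeneous invariant is non-zero at a general $q$, and no element of $\mathfrak{sl}_p\oplus\mathfrak{sl}_c$ maps $q$ to a non-zero multiple of itself. It follows that $\sG_z=0$ for general $q$.

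The hypothesis forces $p\ge4$, and the ${\rm GL}_p\times{\rm GL}_c$-orbit of $q$ has codimension
$$m=c\Big(\frac{p(p+1)}2-c\Big)-p^2+1\ \ge\ \frac{p^2+3p-16}{2}\ \ge\ p.$$
For each $v\ne0$ the map $r\mapsto\partial_vr$ is surjective. So the cubics $r$ for which some $\partial_vr$, $v\neq0$, is tangent to the orbit form a closed set of codimension at least $m-(p-1)>0$. Hence $\sS_z=0$ for general $(q,r)$.

The conditions $\sS_z=\sG_z=0$, together with the surjectivity of $\II_z$, are open. So they hold at general points of $Z$. They imply $\sD_z=0$, since $\theta\otimes v\in\sG_z$ whenever $\theta\in\sD_z$ and $\theta(v)=0$. They also imply (2), by Lemma \ref{eta}. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
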